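\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.4cm,right=2.4cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Critical Choquard equation]{A short construction of infinitely many solutions for a critical Choquard equation via perturbation of a single bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gao, Moroz, Yang and Zhao that the equation
$$
-\Delta u+V(|x'|,x'')u=\big(|x|^{-4}\ast u^{2}\big)u,\qquad x=(x',x'')\in\R^2\times\R^4,
$$
has infinitely many solutions, with unbounded energies, when $V\ge0$ is bounded and $r^2V(r,x'')$ has a critical point of nonzero degree at which it is positive. Restricted to one sector of symmetry, the problem with $m$ bubbles is a small perturbation of the problem with one bubble, in a Banach space that does not depend on $m$. Only one fixed linear operator has to be inverted, and one identity gives all the reduced equations. No Poho\v{z}aev identity, blow-up argument or expansion of a reduced energy is needed.
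\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The Choquard equation
\begin{equation}\label{general}
-\Delta u+V(x)u=\big(|x|^{-\mu}\ast|u|^{q}\big)|u|^{q-2}u\quad\text{in }\R^N
\end{equation}
goes back to Pekar's model of the polaron. Its variational theory began with Lieb \cite{Lieb} and Lions \cite{Lions} and is surveyed in \cite{MV}. By the Hardy--Littlewood--Sobolev inequality, the nonlocal part of the energy is finite on $H^1(\R^N)$ for $\frac{2N-\mu}{N}\le q\le\frac{2N-\mu}{N-2}$. We consider the upper endpoint for $N=6$ and $\mu=4$, namely
\begin{equation}\label{main}
-\Delta u+V(|x'|,x'')u=\big(|x|^{-4}\ast u^{2}\big)u\quad\text{in }\R^6,
\end{equation}
where $x=(x',x'')\in\R^2\times\R^4$. The energy is
$$
J(u)=\frac12\int_{\R^6}\big(|\nabla u|^2+Vu^2\big)-\frac14\int_{\R^6}\big(|x|^{-4}\ast u^2\big)u^2 .
$$
For $V=0$, equation \eqref{main} is solved by the bubbles
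$$
U_{z,\lambda}(x)=\frac{12}{\pi^{3/2}}\Big(\frac{\lambda}{1+\lambda^2|x-z|^2}\Big)^2,\qquad z\in\R^6,\ \lambda>0.
$$

Throughout, $V$ is bounded, nonnegative and of class $C^1$. We put $K(r,x'')=r^2V(r,x'')$ and use the following condition from \cite{PWY}.
\begin{itemize}
\item[\textbf{(V)}] $K$ has a critical point $p_0=(r_0,x_0'')$ with $r_0>0$, $V(p_0)>0$ and $\deg(\nabla K,p_0)\neq0$.
\end{itemize}
Here $\deg(\nabla K,p_0)$ is the local degree of $\nabla K$ at its isolated zero $p_0$. Our purpose is to give a simple proof of the following theorem of Gao, Moroz, Yang and Zhao \cite{GMYZ}.

\begin{thm}\label{T1}
Under assumption {\rm(V)}, equation \eqref{main} has a sequence of solutions $u_m\in H^1(\R^6)$ with $J(u_m)\to+\infty$.
\end{thm}

The solutions consist of many bubbles placed on a circle. Wei and Yan \cite{WY} introduced this configuration, with the number of bubbles as the large parameter, for the prescribed scalar curvature problem. Chen, Wei and Yan \cite{CWY} used it for the critical Schr\"odinger equation with a radial potential. Peng, Wang and Yan \cite{PWY} reached saddle points of $K$ by locating the bubbles with local Poho\v{z}aev identities, and \cite{GMYZ} adapts their method to \eqref{main}. Cassani, Yang and Zhang \cite{CYZ} followed the same route for a Hartree equation with a weight in the nonlinearity, while Caputo and Vaira \cite{CV} treated critical Choquard equations in which $r^2V(r)$ has a local extremum. Such constructions need the nondegeneracy of the Hartree bubble, for which see \cite{GMYZ,LTX} in dimension six and \cite{LLTX} in general.

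To describe the solutions, let $H_s$ be the space of functions in $D^{1,2}(\R^6)$ that are even in $x_2$ and invariant under the rotation of $x'$ by $2\pi/m$. For $p=(\bar r,\bar x'')$ put
$$
z_j=z_j(p)=\Big(\bar r\cos\frac{2\pi j}{m},\ \bar r\sin\frac{2\pi j}{m},\ \bar x''\Big),\qquad j=0,\dots,m-1 .
$$
Fix a small $\delta>0$ and a smooth function $\xi(|x'|,x'')$ with values in $[0,1]$, equal to $1$ where $|(|x'|,x'')-p_0|\le\delta$ and to $0$ where this distance is at least $2\delta$. We deduce Theorem \ref{T1} from the next result. It contains the corresponding statement of \cite{GMYZ}, and adds positivity, the limit of $\lambda_m/m^2$ and a rate for the remainder.

\begin{thm}\label{T2}
Assume {\rm(V)}. For every sufficiently large integer $m$, equation \eqref{main} has a positive solution $u_m\in H^1(\R^6)$ of the form
$$
u_m=\sum_{j=0}^{m-1}\xi\,U_{z_j(p_m),\lambda_m}+\phi_m,\qquad\phi_m\in H_s .
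$$
As $m\to\infty$,
$$
p_m\to p_0,\qquad \frac{\lambda_m}{m^2}\to\frac{1}{r_0^2\sqrt{10V(p_0)}},\qquad
\lambda_m^{-2}\|\phi_m\|_{L^\infty}=O(m^{-15/4}).
$$
\end{thm}

The proof in \cite{GMYZ} has four main parts: the nondegeneracy of the Hartree bubble, a blow-up argument that inverts the linearization at $m$ bubbles uniformly in $m$, an expansion of the derivatives of the energy, and nonlocal Poho\v{z}aev identities. We replace them by three observations.

First, a symmetric function is determined by its restriction to one sector. After rescaling, the sum of all the bubbles is $O((1+|y|)^{-13/4})$ in that sector, uniformly in $m$, and the square of this bound is integrable in $\R^6$. As a result, the integral equations for the restriction converge in operator norm, on one fixed weighted space, to those for a single bubble.

Second, $|x|^{-4}$ is a multiple of the Newton kernel, so \eqref{main} is a quadratic elliptic system. Its linearization at a bubble splits into the linearized Yamabe operator and a positive operator. The nondegeneracy that we need is therefore the classical one.

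Third, the same splitting gives an exact formula for the reduced equations. It contains no derivative of the solution, and a single pointwise estimate controls the errors in all six equations.

Several ingredients are borrowed. The sectors, the use of weighted sup norms and the summation in Lemma \ref{sector} come from \cite{WY}. The system form is used in \cite{GMYZ} to study nondegeneracy. Using symmetry to leave only the linear theory of one bubble, and testing the equation against the kernel of that bubble, are ideas from the gluing constructions for the Yamabe equation of del Pino, Musso, Pacard and Pistoia \cite{DMPP} and Medina and Musso \cite{MM}. Unlike those constructions, ours has no outer problem. Apart from textbook elliptic theory, functional analysis and degree theory, the only result we quote is Lemma \ref{classical}.

Section 2 sets up the sector and proves the linear estimates. Section 3 solves the equation up to six multipliers. Section 4 chooses the parameters so that the multipliers vanish.

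\section{Preliminary results}

Let $\Gamma f=(4\pi^3)^{-1}|y|^{-4}\ast f$ be the Newton potential in $\R^6$, so that $-\Delta\Gamma f=f$. Put
$$
U(y)=\frac{24}{(1+|y|^2)^2},\qquad
Z_0=2U+y\cdot\nabla U=\frac{48(1-|y|^2)}{(1+|y|^2)^3},\qquad
Z_k=\partial_kU=\frac{-96\,y_k}{(1+|y|^2)^3}\quad(k\ge1).
$$
Then $U=\Gamma(U^2)$ and $-\Delta Z_k=2UZ_k$. Since $Z_k\in H^2(\R^6)$,
\begin{equation}\label{green}
\int(\Delta h+2Uh)Z_k=0\qquad\text{for all }h\in H^2(\R^6).
\end{equation}
Integrals with no domain indicated are over $\R^6$. We work with functions that are even in $y_2$, so the indices $k,l$ range over $\{0,1,3,4,5,6\}$. We write $c\cdot Z=\sum_kc_kZ_k$ for $c\in\R^6$. The matrix $(\int UZ_kZ_l)$ is positive definite. With $e_0=0$ and $e_k=1$ for $k\ne0$, we have $|Z_k|\le C(1+|y|)^{-e_k}U$.

For $s\ge0$, let $X_s$ be the Banach space of measurable functions, even in $y_2$, with
$$
\|f\|_s=\big\|(1+|y|)^sf\big\|_{L^\infty}<\infty .
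$$
Newton's formula $\Gamma f(y)=\frac14\int_0^\infty\max(|y|,t)^{-4}f(t)\,t^5dt$ for radial $f$, applied to $(1+t)^{-s}$, shows that the following maps are bounded:
\begin{equation}\label{newton}
\Gamma:X_s\to X_{s-2}\quad(2<s<6),\qquad\Gamma:X_s\to X_4\quad(s>6).
\end{equation}
Equations are understood in the sense of distributions. We shall use that a uniformly bounded family of functions with uniformly bounded Laplacians is equicontinuous, by the interior gradient estimate.

Let $I=(\frac12K(p_0),2K(p_0))$. Choose an open ball $D\subset\R^5$ centred at $p_0$, of radius less than $\min(\delta,r_0)/2$, such that $K(\overline D)\subset I$ and $p_0$ is the only critical point of $K$ in $\overline D$. Our parameters are $\tau\in\overline I$ and $p=(\bar r,\bar x'')\in\overline D$, and we set
\begin{equation}\label{lambda}
\lambda=\frac{m^2}{\bar r\sqrt{10\tau}},\qquad V_\lambda(y)=\lambda^{-2}V(z_0+y/\lambda).
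\end{equation}
Thus $0\le V_\lambda\le Cm^{-4}$. Constants $C$ are independent of $m,\tau,p$, and all limits as $m\to\infty$ are uniform in $(\tau,p)$. The function
\begin{equation}\label{scaling}
x\mapsto\frac{\lambda^2}{2\pi^{3/2}}\,u\big(\lambda(x-z_0)\big)
\end{equation}
solves \eqref{main} if and only if
\begin{equation}\label{system}
-\Delta u+V_\lambda u=uw,\qquad w=\Gamma(u^2).
\end{equation}

In the variable $y=\lambda(x-z_0)$, the rotation of $x'$ by $2\pi j/m$ becomes an affine isometry $R_j$. We call a function \emph{symmetric} if it is even in $y_2$ and invariant under every $R_j$. For example, $V_\lambda$ is symmetric. Put
$$
Sf=\sum_{j=0}^{m-1}f\circ R_j,\qquad a_j=R_j(0)=\lambda(z_j-z_0),\qquad U_j=U(\cdot-a_j)=U\circ R_j^{-1}.
$$
Sums over $j\ge1$ run up to $m-1$. The distances $d_j=|a_j|=2\lambda\bar r\sin(\pi j/m)$ satisfy $d_j\ge C^{-1}m\min(j,m-j)$, and so
\begin{equation}\label{sums}
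\sum_{j\ge1}d_j^{-3/4}\le Cm^{-1/2},\qquad\sum_{j\ge1}d_j^{-s}\le C_s\,m^{-s}\quad(s>1).
\end{equation}
Let $\chi$ be the indicator function of the sector
$$
\Omega=\{y:\ |y|<|y-a_j|\ \text{ for }j=1,\dots,m-1\}.
$$
The sets $R_j\Omega$ partition $\R^6$ up to a null set. Hence $S(\chi f)=f$ for symmetric $f$. All errors will be measured by the function
$$
\rho(y)=m^{-1/2}(m+|y|)^{-\sigma},\qquad\text{where }\sigma=\frac{13}{4}.
$$
Note that $2\sigma>6$, $\|\rho\|_0=m^{-15/4}$, $\|\rho\|_\sigma=m^{-1/2}$ and $(m+|y|)^{-4}\le\rho$.

\begin{lem}\label{sector}
We have $\sum_{j\ge1}U_j\le C\rho$ in $\Omega$, and $U\le C\rho$ outside $\Omega$.
\end{lem}

\begin{proof}
For $y\in\Omega$ and $j\ge1$ we have $|y-a_j|\ge|y|$ and $|y-a_j|\ge d_j/2\ge m/C$. Thus $U_j(y)\le C(m+|y|)^{-\sigma}d_j^{-3/4}$, and we sum using \eqref{sums}. For $y\notin\Omega$ we have $|y|\ge d_j/2$ for some $j\ge1$, so $U(y)\le C(m+|y|)^{-4}$.
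\end{proof}

For $f\in X_{2\sigma}$, let $Gf$ be the solution of $-\Delta v+V_\lambda v=f$ that tends to zero at infinity. It is unique by the maximum principle, and hence even in $y_2$. It exists because the solutions with zero boundary values in large balls are bounded in absolute value by $\Gamma|f|$, so that a subsequence converges locally uniformly. This bound, \eqref{newton} and Liouville's theorem give
\begin{equation}\label{G}
|Gf|\le\Gamma|f|\le C\|f\|_{2\sigma}U,\qquad \Gamma f-Gf=\Gamma(V_\lambda Gf).
\end{equation}
Define
$$
Af=\chi\,S(Gf),\qquad Bf=\chi\,S(\Gamma f).
$$
These operators carry all the dependence on $m$, $\tau$, $p$ and $V$. The next lemma shows that both converge in norm to $\Gamma$ as operators from $X_{2\sigma}$ to $X_\sigma$.

\begin{lem}\label{key}
For every $f\in X_{2\sigma}$,
$$
|Af-\Gamma f|+|Bf-\Gamma f|\le C\|f\|_{2\sigma}\,\rho\quad\text{in }\R^6 .
$$
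\end{lem}

\begin{proof}
Let $\|f\|_{2\sigma}=1$ and write
$$
Af-\Gamma f=\chi\sum_{j\ge1}(Gf)\circ R_j-(1-\chi)Gf+(Gf-\Gamma f).
$$
Since $|Gf|\le CU$, the first two terms are $O(\rho)$ by Lemma \ref{sector}. By \eqref{G}, the last term is bounded both by $CU$ and by $Cm^{-4}\Gamma U\le Cm^{-4}$. It is therefore at most $C(m+|y|)^{-4}\le C\rho$. The operator $B$ is the case $V=0$.
\end{proof}

We recall the nondegeneracy of the Aubin--Talenti bubble. Under stereographic projection, it is the description of the first spherical harmonics on $\mathbb S^6$.

\begin{lem}[\cite{Rey,BE}]\label{classical}
Every solution $h\in D^{1,2}(\R^6)$ of $-\Delta h=2Uh$ is a linear combination of $Z_0,\partial_1U,\dots,\partial_6U$.
\end{lem}

Let $Y_s=X_s\times X_s\times\R^6$, with the sum norm, again denoted by $\|\cdot\|_s$. Put $Tf=\Gamma(Uf)$ and
$$
L(\phi,\psi,c)=\Big(\phi-T(\phi+\psi+c\cdot Z),\ \ \psi-2T\phi,\ \ \Big(\int UZ_k\phi\Big)_k\Big).
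$$
This operator does not depend on $m$, $\tau$ or $p$.

\begin{lem}\label{linear}
$L$ is an isomorphism of $Y_s$ for $s=0$ and for $s=\sigma$.
\end{lem}

\begin{proof}
By \eqref{newton}, $T$ is bounded from $X_0$ to $X_2$, and from $X_2\subset X_{3/2}$ to $X_{7/2}$. So it maps the unit ball of $X_s$ to an equicontinuous family that is bounded in $X_{s'}$ for some $s'>s$. By the Arzel\`a--Ascoli theorem, $T$ is compact on $X_s$. Hence $L$ is a compact perturbation of the identity, and it suffices to prove that it is injective.

Let $L(\phi,\psi,c)=0$. The two mapping properties of $T$ give $\phi,\psi\in X_{7/2}\subset L^2$. Also
$$
-\Delta\phi=U(\phi+\psi+c\cdot Z),\qquad-\Delta\psi=2U\phi,
$$
so $\phi,\psi\in H^2$. Taking two linear combinations, we get
$$
(-\Delta-2U)\big(\phi+\tfrac12\psi\big)=U\,c\cdot Z,\qquad(-\Delta+U)(\phi-\psi)=U\,c\cdot Z .
$$
The first equation and \eqref{green} give $c=0$. The second, tested with $\phi-\psi$, then gives $\phi=\psi$. Thus $-\Delta\phi=2U\phi$. By Lemma \ref{classical} and evenness in $y_2$, $\phi$ is a combination of the $Z_k$. The conditions $\int UZ_k\phi=0$ force $\phi=0$.
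\end{proof}

\section{Finite-dimensional reduction}

We now solve \eqref{system} up to six multipliers.

\begin{Prop}\label{reduction}
For all large $m$ and all $(\tau,p)\in\overline I\times\overline D$, there are symmetric functions $u,w\in X_4\cap H^2(\R^6)$ and a vector $c\in\R^6$ such that
\begin{equation}\label{projected}
-\Delta u+V_\lambda u=uw+S(U\,c\cdot Z),\qquad w=\Gamma(u^2),
\end{equation}
and
\begin{equation}\label{estimate}
|\chi u-U|+|\chi w-U|\le C\rho\quad\text{in }\R^6 .
\end{equation}
For fixed $m$, the vector $c$ depends continuously on $(\tau,p)$.
\end{Prop}

\begin{proof}
For $\eta=(\phi,\psi,c)\in Y_\sigma$, define two elements of $X_{2\sigma}$ by
$$
f_\eta=(U+\phi)(U+\psi)+U\,c\cdot Z,\qquad g_\eta=(U+\phi)^2 .
$$
We solve
\begin{equation}\label{onesector}
U+\phi=Af_\eta,\qquad U+\psi=Bg_\eta,\qquad\int UZ_k\phi=0\ \text{ for all }k.
\end{equation}
Since $U=\Gamma(U^2)$, this is the equation $L\eta=N(\eta)+P(\eta)$, where
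$$
N(\eta)=\big(\Gamma(\phi\psi),\,\Gamma(\phi^2),\,0\big),\qquad
P(\eta)=\big((A-\Gamma)f_\eta,\,(B-\Gamma)g_\eta,\,0\big).
$$
By \eqref{newton},
\begin{equation}\label{bilinear}
\|\Gamma(h_1h_2)\|_s\le C\|h_1\|_\sigma\|h_2\|_s,\qquad s\in\{0,\sigma\}.
\end{equation}
Consider the closed ball $\|\eta\|_\sigma\le\varepsilon$, with $\varepsilon\le1$. As a map from this ball to $Y_\sigma$, $N$ is bounded by $C\varepsilon^2$ and has Lipschitz constant at most $C\varepsilon$. By Lemma \ref{key}, both the size and the Lipschitz constant of $P$ are at most $Cm^{-1/2}$. So for a small fixed $\varepsilon$ and all large $m$, the map $L^{-1}(N+P)$ is a contraction of the ball into itself. Hence \eqref{onesector} has exactly one solution $\eta$ in the ball.

Lemmas \ref{key} and \ref{linear} and \eqref{bilinear} give
$$
\|\eta\|_s\le C\varepsilon\|\eta\|_s+C\|\rho\|_s,\qquad s\in\{0,\sigma\}.
$$
We may assume that $\varepsilon$ was chosen with $C\varepsilon\le\frac12$ here. Then
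\begin{equation}\label{phi}
|\phi|+|\psi|\le C\min\big(m^{-15/4},\ m^{-1/2}(1+|y|)^{-\sigma}\big)\le C\rho .
\end{equation}

Put $u=S(Gf_\eta)$ and $w=S(\Gamma g_\eta)$. These functions are symmetric and belong to $X_4\subset L^2$. By \eqref{onesector}, $\chi u=U+\phi$ and $\chi w=U+\psi$, so \eqref{phi} is \eqref{estimate}. Moreover,
$$
-\Delta u+V_\lambda u=Sf_\eta=S(\chi uw)+S(U\,c\cdot Z),\qquad w=\Gamma(Sg_\eta)=\Gamma\big(S(\chi u^2)\big).
$$
This is \eqref{projected}, because $uw$ and $u^2$ are symmetric. It follows that $\Delta u,\Delta w\in L^2$, so $u,w\in H^2$.

Finally, fix $m$ and let $(\tau_n,p_n)\to(\tau,p)$. The corresponding $u_n,w_n$ are bounded in $X_4$ and have uniformly bounded Laplacians. Every subsequence therefore has a further subsequence along which $u_n\to\tilde u$ and $w_n\to\tilde w$ locally uniformly, and $c_n\to\tilde c$. The indicators of the sectors converge almost everywhere. Thus $\tilde\eta=(\chi\tilde u-U,\chi\tilde w-U,\tilde c)$ lies in the closed ball, and it satisfies the last condition in \eqref{onesector} by dominated convergence. The limits $\tilde u,\tilde w$ are symmetric, tend to zero at infinity, and satisfy
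$$
-\Delta\tilde u+V_\lambda\tilde u=\tilde u\tilde w+S(U\,\tilde c\cdot Z)=Sf_{\tilde\eta},\qquad
-\Delta\tilde w=\tilde u^2=Sg_{\tilde\eta}.
$$
By the maximum principle, $\tilde u=S(Gf_{\tilde\eta})$ and $\tilde w=S(\Gamma g_{\tilde\eta})$. So $\tilde\eta$ solves \eqref{onesector}, and uniqueness gives $\tilde c=c(\tau,p)$.
\end{proof}

\section{The reduced equations}

Let $u,w,c$ be given by Proposition \ref{reduction}, and put
$$
E_k=E_k(\tau,p)=\int Z_k\,S(U\,c\cdot Z).
$$
We compute these six numbers to leading order and then find a common zero.

\begin{lem}\label{identity}
Let $m$ be large. The $E_k$ are continuous in $(\tau,p)$, and $c=0$ if they all vanish. Moreover,
\begin{equation}\label{exact}
E_k=\int(V_\lambda u-Q)Z_k,\qquad\text{where }\ Q=(u-U)(w-U)+\tfrac12(u-U)^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $E_k=\sum_lb_{kl}c_l$, where $b_{kl}=\int Z_k\,S(UZ_l)$ is continuous in $(\tau,p)$. Since $|Z_k|\le CU\le C|y|^{-4}$ and $\Gamma(U^2)=U$,
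$$
\Big|b_{kl}-\int UZ_kZ_l\Big|\le C\sum_{j\ge1}\int|y|^{-4}U_j^2\le C\sum_{j\ge1}U(a_j)\le Cm^{-4}.
$$
So $(b_{kl})$ is invertible, and the first two assertions follow. By \eqref{projected}, the function $h=u+\frac12w-\frac32U\in H^2$ satisfies
$$
-\Delta h+V_\lambda u-S(U\,c\cdot Z)=uw+\tfrac12u^2-\tfrac32U^2=2Uh+Q .
$$
Multiplying by $Z_k$ and using \eqref{green} gives \eqref{exact}.
\end{proof}

The function $Q$ is negligible in $\Omega$, and it is close to $\frac32U_j^2$ in each of the other sectors $R_j\Omega$. This leads to the following estimate.

\begin{lem}\label{error}
We have
$$
E_k=\int V_\lambda UZ_k-\frac32\sum_{j\ge1}\int U_j^2Z_k+O\big(m^{-21/4-e_k}\big).
$$
\end{lem}

\begin{proof}
By \eqref{exact}, the error equals $\int HZ_k$, where
$$
H=V_\lambda(u-U)-Q+\frac32\sum_{j\ge1}U_j^2 .
$$
Recall that $\rho$ and $V_\lambda$ are both $O(m^{-15/4})$. Let $y\in\Omega$, and write $U,\rho$ for $U(y),\rho(y)$. By \eqref{estimate} and Lemma \ref{sector},
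\begin{equation}\label{inside}
|H(y)|\le Cm^{-15/4}\rho,\qquad|Z_k(y)|\le C|y|^{-e_k}U.
\end{equation}

Now let $1\le i\le m-1$. By symmetry and \eqref{estimate}, both $u(R_iy)$ and $w(R_iy)$ equal $U+O(\rho)$. Since $U_j(R_iy)=U_{j-i}(y)$, with indices modulo $m$, we have $U_i(R_iy)=U$ and $\sum_{j\ne i}U_j(R_iy)\le C\rho$. The last sum includes $U_0(R_iy)=U(R_iy)$. Therefore $Q(R_iy)$ and $\frac32\sum_{j\ge1}U_j(R_iy)^2$ both equal $\frac32U^2+O(\rho U+\rho^2)$. Using also $|R_iy|=|y-a_{m-i}|\ge|y|$ and Lemma \ref{sector}, we obtain
\begin{equation}\label{outside}
|H(R_iy)|\le Cm^{-15/4}(U+\rho),\qquad\sum_{i\ge1}|Z_k(R_iy)|\le C|y|^{-e_k}\rho .
\end{equation}

Split $\R^6$ into the sectors $R_i\Omega$ and apply \eqref{inside} and \eqref{outside}. This gives
$$
\int|HZ_k|\le Cm^{-15/4}\int|y|^{-e_k}\big(|y|^{-4}\rho+\rho^2\big)\,dy
\le Cm^{-15/4-e_k}\big(m^{-7/4}+m^{-3/2}\big).
$$
The last step is the substitution $y=m\zeta$. The integrals converge because $4+e_k<6<2\sigma<4+\sigma$.
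\end{proof}

\begin{lem}\label{expansion}
Let $M=\int U^2$. As $m\to\infty$,
\begin{align*}
E_0&=\frac{M}{\lambda^2}\Big(\frac{\tau}{\bar r^2}-V(p)+o(1)\Big),\\
E_1&=-\frac{M}{2\lambda^3}\Big(\partial_rV(p)+\frac{2\tau}{\bar r^3}+o(1)\Big),\\
E_k&=-\frac{M}{2\lambda^3}\big(\partial_{x_k}V(p)+o(1)\big),\qquad k=3,\dots,6.
\end{align*}
\end{lem}

\begin{proof}
Since $\lambda$ is comparable to $m^2$, the error in Lemma \ref{error} is $o(\lambda^{-2-e_k})$. It remains to evaluate the two explicit terms.

Integration by parts gives $\int UZ_0=-M$. By dominated convergence,
$$
\int V_\lambda UZ_0=-\frac{M}{\lambda^2}\big(V(p)+o(1)\big).
$$
For $k\ne0$ we have $\int UZ_k=0$ and $\int y_iUZ_k=-\frac M2\delta_{ik}$. Since $V$ is bounded and $C^1$, we have $\lambda|V(z_0+y/\lambda)-V(z_0)|\le C|y|$ for all $y$. As $|y|UZ_k\in L^1$, dominated convergence gives
$$
\int V_\lambda UZ_k=\frac1{\lambda^{3}}\int\lambda\big(V(z_0+y/\lambda)-V(z_0)\big)UZ_k
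=-\frac{M}{2\lambda^3}\big(\partial_{x_k}V(z_0)+o(1)\big).
$$
Here $\partial_{x_1}V(z_0)=\partial_rV(p)$. Both limits are uniform, because $z_0$ stays in a compact subset of $\{x'\ne0\}$.

For the second term, we claim that
$$
\int U_j^2Z_k-MZ_k(a_j)=\int U(y)^2\big(Z_k(a_j+y)-Z_k(a_j)\big)\,dy=O\big(d_j^{-6-e_k}\log d_j\big).
$$
On $\{|y|\le d_j/2\}$ we use Taylor's formula. The linear term is odd and integrates to zero, the remainder is $O(d_j^{-6-e_k}|y|^2)$, and the integral of $|y|^2U^2$ is $O(\log d_j)$. The rest of the integral is at most
$$
C\int_{|y|>d_j/2}|y|^{-8}\big(|a_j+y|^{-4-e_k}+d_j^{-4-e_k}\big)\,dy\le Cd_j^{-6-e_k}
$$
by scaling. This proves the claim. By \eqref{sums}, these errors add up to $O(m^{-11/2-e_k})=o(\lambda^{-2-e_k})$.

The first coordinate of $a_j$ is $-d_j^2/(2\lambda\bar r)$, and its last four coordinates vanish. Hence, uniformly in $j\ge1$,
$$
Z_0(a_j)=-\frac{48+o(1)}{d_j^4},\qquad Z_1(a_j)=\frac{48+o(1)}{\lambda\bar r\,d_j^4},\qquad Z_k(a_j)=0\quad(k\ge3).
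$$
Finally, $\sum_{j=1}^{m-1}(m\sin\frac{\pi j}{m})^{-4}\to2\sum_{j=1}^\infty(\pi j)^{-4}=\frac1{45}$ by dominated convergence. So \eqref{lambda} gives
$$
\frac32\sum_{j\ge1}\frac{48}{d_j^4}=\frac{(1+o(1))\,m^4}{10\lambda^4\bar r^4}=\frac{\tau+o(1)}{\lambda^2\bar r^2}.
$$
Inserting these values in Lemma \ref{error} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Define a continuous map $F_m:\overline I\times\overline D\to\R^6$ by
$$
F_m(\tau,p)=\frac{\bar r^2\lambda^2}{M}\Big(E_0,\ -2\lambda E_1-\frac{2E_0}{\bar r},\ -2\lambda E_3,\ \dots,\ -2\lambda E_6\Big).
$$
By Lemma \ref{expansion}, $F_m$ converges uniformly to
$$
F(\tau,p)=\big(\tau-K(p),\ \nabla K(p)\big),
$$
whose only zero is $(K(p_0),p_0)$. The linear homotopy from $F$ to $(\tau-K(p_0),\nabla K(p))$ has no other zero either. Therefore
$$
\deg(F,I\times D,0)=\deg(\nabla K,D,0)\ne0 .
$$
So for all large $m$ the map $F_m$ has a zero $(\tau_m,p_m)$, and $(\tau_m,p_m)\to(K(p_0),p_0)$. By \eqref{lambda}, $\lambda_m/m^2$ has the stated limit. For these parameters $c=0$ by Lemma \ref{identity}, so $(u,w)$ solves \eqref{system}. Then \eqref{scaling} defines a solution $u_m\in H^1(\R^6)\cap H_s$ of \eqref{main}, and $\phi_m=u_m-\sum_j\xi U_{z_j,\lambda_m}$ belongs to $H_s$.

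By \eqref{estimate} and Lemma \ref{sector}, $|u-SU|\le Cm^{-15/4}$ in $\Omega$, and hence everywhere by symmetry. Where $\xi\ne1$ we have $|x-z_j|\ge\delta/2$ for every $j$. Thus
$$
\lambda_m^{-2}\|\phi_m\|_{L^\infty}\le Cm^{-15/4}+Cm\lambda_m^{-4}\le Cm^{-15/4}.
$$

It remains to prove positivity. Test the first equation in \eqref{system} with $u_-=\max(-u,0)$. Since $w\le w-u$ where $u<0$, the H\"older and Sobolev inequalities give
$$
\int|\nabla u_-|^2\le\int|w-u|\,u_-^2\le C\|w-u\|_{L^3}\int|\nabla u_-|^2 .
$$
By symmetry and \eqref{estimate}, $\|w-u\|_{L^3}^3\le Cm\int\rho^3\to0$. So $u\ge0$ for large $m$. As $u\not\equiv0$ by \eqref{estimate}, the strong maximum principle gives $u>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $u_m$ be the solutions just constructed. By \eqref{estimate}, $\chi u$ and $\chi w$ converge to $U$ in $L^3$. Testing \eqref{main} with $u_m$, rescaling and using the symmetry, we find
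$$
J(u_m)=\frac14\int\big(|x|^{-4}\ast u_m^2\big)u_m^2=\frac{m}{16\pi^3}\int_\Omega wu^2
=\frac{m}{16\pi^3}\Big(\int U^3+o(1)\Big)\to+\infty .
$$
In particular, infinitely many of the $u_m$ are distinct.
\end{proof}

\end{document}
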